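\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\bR}{\bm{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inr}{\mathsf{INR}}

\begin{document}

\title{Information-Spectrum Methods for Interference Networks:\\ $\varepsilon$-Capacity Regions under Quasi-Static Fading}
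\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ transmitters that share a quasi-static fading Gaussian channel and do not know its state. Each has a designated receiver. The model includes the $K$-user interference channel, the multi-cell uplink, and the multiple-access channel (MAC) with errors counted per user. For Rayleigh, Rician and similar fading laws, we determine the $\varepsilon$-capacity region exactly for all $\varepsilon$ below a positive constant that does not depend on the signal-to-noise ratio (SNR). It is the individual outage region of Gaussian codebooks, with each receiver decoding as many interferers as it can. In this regime, rate splitting, time division and interference alignment give no gain at all. For the two-user Rayleigh MAC with equal average gains, the result holds for all $\varepsilon\le1/6$. The converse cannot be proved state by state, because other codes do beat Gaussian codebooks in some states. We attach to an arbitrary code a limit of its information spectra over all states, and show that whatever the code wins in some states it loses, with larger probability, in others. Examples show that restrictions on the fading law and on the rates are necessary.
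\end{abstract}

\begin{center}\textbf{Index Terms}\end{center}
\begin{quote}\small
Information spectrum, interference channel, multiple-access channel, quasi-static fading, individual outage, per-user error probability, entropy power inequality
\end{quote}

\section{Introduction}
\subsection{Background and Main Results}

Outage probability has been the usual performance measure for slowly fading channels since Ozarow et al.~\cite{OSW94}. For one user, the $\varepsilon$-outage capacity equals the $\varepsilon$-capacity \cite{YDKP14}. Han and Yagi \cite{HY-I} recently proved the corresponding statement for the Gaussian multiple-access channel (MAC), in answer to a question that they trace to the cellular study of Shamai and Wyner \cite{SW97}. Their theorem concerns one receiver that must decode \emph{all} users. Interference from other cells is represented by Gaussian noise of random variance.

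In a cellular network, however, the interference consists of codewords, and a user does not fail merely because another user is in a deep fade. The relevant quantity is the \emph{individual} outage probability \cite{BS00}, \cite{LJG05}, \cite{Nar07}, whose operational counterpart is the per-user error probability \cite{Pol17}, \cite{KP21}. This changes the nature of the problem. A receiver may leave some users undecoded, so that each fading state is an \emph{interference channel}. The capacity of such a channel is unknown in general, and plain Gaussian codebooks can be beaten by rate splitting \cite{HK81} and by lattice alignment \cite{BPT10}. If the codebooks are required to be Gaussian, the best decoding rule is known \cite{MK11}, \cite{BET11}, \cite{BEK15}. For arbitrary codes, the results known to us are approximate. They include the one-bit characterization of the two-user compound interference channel \cite{RPV09} and the bounds of \cite{KP21} for many users. For the MAC, the common outage probability determines the optimal per-user error probability only within a factor $K$.

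Our main result is an exact converse over all codes. For any number of users and any assignment of users to receivers, the least per-user error probability equals the individual outage probability of Gaussian codebooks, provided that the sum rate is at most $\log(1+c\,\snr)$ (Theorem~\ref{thm:main}). The constant $c$ is explicit. Consequently, the whole $\varepsilon$-capacity region is the individual outage region for all $\varepsilon<\varepsilon_0$, where $\varepsilon_0>0$ does not depend on the SNR (Corollary~\ref{cor:main}). For the $K$-user interference channel with independently fading receivers, the same holds for the usual probability that some receiver errs. For two users we obtain good constants (Theorem~\ref{thm:two}): the rate condition is sharp to within $1.3$ bits, and for the Rayleigh MAC with equal average gains every $\varepsilon\le1/6$ is covered. Channel state information (CSI) at the receivers does not affect these regions (Proposition~\ref{prop:csi}).

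The direct parts are standard. To our knowledge, the converse parts are new. We do not determine the region for all $\varepsilon$ and all fading laws, a problem that includes the Gaussian interference channel with fixed gains. Examples~\ref{ex:tdma} and~\ref{ex:atoms} show that the outage formula is false in that generality.

\subsection{A Converse across Fading States}

The converse of \cite{HY-I} treats each state separately: a state in outage defeats every code. This is false here, so different states must be compared. The encoders do not know the state, and hence one code has an information spectrum at every state. These spectra have a joint limit, a random function of the state, which obeys a few inequalities (Theorem~\ref{thm:spec}).

\paragraph*{The main line}
User $k$ can beat its Gaussian threshold only if its interference has less entropy than that produced by Gaussian codebooks (Lemma~\ref{lem:win}). By the entropy power inequality, such a deficiency forces some interferer to fail at larger gains, where Gaussian codebooks would succeed (Lemma~\ref{lem:ray}). This failure persists when user $k$ is strong, whereas the win requires user $k$ to be in a fade. Thus the failures are the more probable (Lemma~\ref{lem:int}). Entropy comparisons between two noise levels go back to \cite{Ber74}, \cite{Sat78}, \cite{Cos85}, and the fact that a good code interferes like Gaussian noise was exploited in \cite{BPS14}. What we add is the accounting over all states and all subsets of users.

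\subsection{Organization}

Sec.~\ref{sec:model} defines the network and its outage region. Sec.~\ref{sec:spec} constructs the limit spectra, and Sec.~\ref{sec:main} proves the main theorem. Secs.~\ref{sec:two} and~\ref{sec:csi} treat two users and CSI, and Sec.~\ref{sec:conc} concludes.

\section{Quasi-Static Fading Interference Network}\label{sec:model}
\subsection{Coding System}

User $k\in[1:K]$ has a message $J_k$ uniform on $[1:M_k]$, and the messages are independent. It sends $x_k(J_k)\in\C^n$, where $\|x_k(m)\|^2\le n$ for all $m$. The transmit powers are absorbed into the gains. The receiver of user $k$ observes
\begin{equation}
Y_k=\sum_{j=1}^KH_{kj}\,x_j(J_j)+Z_k,\qquad Z_k\sim\mathcal{CN}(0,I_n).
\end{equation}
The gain matrix, the noises and the messages are independent. The row $H_k=(H_{k1},\ldots,H_{kK})$ has law $\mu_k$. It is known to the receiver, which forms an estimate $\hat J_k$, but not to the transmitters. Several users may share a receiver. If $(H_k,Z_k)$ is the same for all $k$, we have the MAC. If the pairs $(H_k,Z_k)$ are independent, we speak of \emph{independent receivers}.

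\begin{definition}
A tuple $\bR\in\R_+^K$ is \emph{$\varepsilon$-achievable} if there are codes with $\liminf_n\frac1n\log M_k\ge R_k$ for all $k$ and
\begin{equation}\label{eq:pupe}
\limsup_{n\to\infty}\frac1K\sum_{k=1}^K\Pr\{\hat J_k\ne J_k\}\le\varepsilon.
\end{equation}
The closure of the set of these tuples is the \emph{$\varepsilon$-capacity region} $\cC(\varepsilon)$. The region $\cC^{\rm all}(\varepsilon)$ is defined likewise, with $\Pr\{\hat J_k\ne J_k\text{ for some }k\}$ in place of the average in \eqref{eq:pupe}.
\end{definition}

Logarithms are natural, and $\sfC(x)\equiv\log(1+x)$. For $h\in\C^K$ and $A\subseteq[1:K]$, put
\[
g_j\equiv|h_j|^2,\qquad g_A\equiv\sum_{j\in A}g_j,\qquad R_A\equiv\sum_{j\in A}R_j,\qquad\theta_A\equiv e^{R_A}-1,\qquad\theta\equiv\theta_{[1:K]}.
\]
The vector $h_A$ is obtained by setting the coordinates outside $A$ to zero, and $h^{-k}$ by setting coordinate $k$ to zero. We regard $\C^A$ as the subspace of vectors supported on $A$.

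For $\gamma=(\gamma_1,\ldots,\gamma_K)$ with positive entries, let $\psi_\gamma$ be the Rayleigh law on $\C^K$, with density $\prod_j(\pi\gamma_j)^{-1}e^{-g_j/\gamma_j}$. Its marginal on $\C^A$ is $\psi_\gamma^A$, and $\gamma_{\min}\equiv\min_j\gamma_j$. Our assumption on the fading is the following.
\begin{enumerate}[label=(A),leftmargin=2.5em]
\item There are $\gamma$ and constants $\beta,\kappa\ge1$ such that $\beta^{-1}\psi_\gamma\le\mu_k\le\beta\,\psi_{\kappa\gamma}$ for all $k$.
\end{enumerate}
A MAC with independent Rayleigh gains satisfies (A) with $\beta=\kappa=1$. A network of independent Rayleigh links with $\E|H_{kj}|^2\in[\gamma_j,\kappa\gamma_j]$ satisfies it with $\beta=\kappa^K$. All nondegenerate Gaussian laws, including correlated and Rician fading, satisfy it with suitable constants. Multiplying all powers by a common factor rescales $\gamma$ and does not change $\beta$ or $\kappa$.

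\subsection{Individual Outage}

Let $\cD_k$ be the set of states $h\in\C^K$ for which some $A\ni k$ satisfies
\begin{equation}\label{eq:dec}
R_S\le\sfC\Bigl(\frac{g_S}{1+g_{A^c}}\Bigr)\qquad\text{for all }S\subseteq A.
\end{equation}
With Gaussian codebooks, this is the condition for decoding the users in $A$ while treating the others as noise. The \emph{individual outage probability} is $\pi_k(\bR)\equiv1-\mu_k(\cD_k)$. The outage regions are
\begin{equation}
\cO(\varepsilon)\equiv\Bigl\{\bR\in\R^K_+\Bigm|\frac1K\sum_k\pi_k(\bR)\le\varepsilon\Bigr\},\qquad
\cO^{\rm all}(\varepsilon)\equiv\Bigl\{\bR\in\R^K_+\Bigm|1-\prod_k(1-\pi_k(\bR))\le\varepsilon\Bigr\}.
\end{equation}
The condition $h\in\cD_k$ is closed in $\bR$, so both regions are closed by Fatou's lemma. A user of rate zero has $\pi_k=0$ and can be added to any $A$ in \eqref{eq:dec}. Deleting it from the network therefore leaves the other outage probabilities unchanged.

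Define
\begin{equation}\label{eq:G}
G(h)\equiv\min_{B\subseteq[1:K]}f_h(B),\qquad f_h(B)\equiv R_{B^c}+\sfC(g_B).
\end{equation}
Since $f_h$ is submodular, its minimizers are closed under intersection. Let $B(h)$ be the smallest one. Its complement is the maximum decodable set of \cite{MK11}.

\begin{lemma}\label{lem:G}
Let all rates be positive, and let $t\ge1$ and $j\ne k$.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $h\in\cD_k$ if and only if $k\notin B(h)$. In that case $G(h)=R_k+G(h^{-k})$, and otherwise $G(h)<R_k+G(h^{-k})$.
\item If $h\in\cD_k$, then $\sqrt t\,h\in\cD_k$ and $h^{-j}\in\cD_k$.
\item $g_{B(h)}<\theta$.
\item If $h_S\in\cD_k$ and $g_i\ge\theta$ for all $i\notin S$, then $h\in\cD_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:dec} says that $f_h(A^c)\le f_h(A^c\cup S)$ for all $S\subseteq A$. It holds for $A=B(h)^c$. Conversely, if it holds for $A$, then
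\[
f_h(B(h)\cap A^c)\le f_h(B(h))+f_h(A^c)-f_h(B(h)\cup A^c)\le f_h(B(h)),
\]
so that $B(h)\subseteq A^c$. Since $\min_{B\not\ni k}f_h(B)=R_k+G(h^{-k})$, (i) follows. Part (ii) is immediate from \eqref{eq:dec}. If $B=B(h)$ is nonempty, then $f_h(B)<f_h(\emptyset)$, that is, $g_B<\theta_B$. This gives (iii). Under the hypothesis of (iv), (iii) gives $B(h)\subseteq S$. Every minimizer of $f_{h_S}$ contains $S^c$, and $f_{h_S}(B\cup S^c)=f_h(B)-R_{S^c}$ for $B\subseteq S$. Hence $B(h_S)=B(h)\cup S^c$, and (iv) follows from (i).
\end{proof}

\section{Limit Spectra of General Codes}\label{sec:spec}

Fix $\bR$ with positive entries. This section makes no assumption on the fading law.

\begin{definition}
For a continuous function $F:\C^K\to[0,\infty)$, put
\[
\Delta_k(h)\equiv R_k+F(h^{-k})-F(h),\qquad\cD_k^F\equiv\{h\mid\Delta_k(h)=0\}.
\]
We call $F$ a \emph{profile} if, for all $h$, all $t\ge1$ and all $j\ne k$,
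\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item $F(h)\le G(h)$;
\item $0\le\Delta_k(\sqrt t\,h)\le\Delta_k(h)$ and $\Delta_k(h^{-j})\le\Delta_k(h)$;
\item $e^{F(h)}-1\le e^{F(\sqrt t\,h)}-1\le t\,(e^{F(h)}-1)$.
\end{enumerate}
\end{definition}

One should read $F(h)$ as the total information received in state $h$, and $\Delta_k(h)$ as the remaining uncertainty about message $k$. A code may behave differently for different message tuples, so its profile is random.

\begin{theorem}\label{thm:spec}
Consider codes with $\frac1n\log M_k\to R_k>0$ for all $k$. There are a subsequence of blocklengths and a random profile $F$, independent of the gains, such that along this subsequence
\begin{equation}\label{eq:spec}
\limsup_{n}\Pr\{\hat J_k=J_k\text{ for all }k\in T\}\le\Pr\{H_k\in\cD_k^F\text{ for all }k\in T\}
\end{equation}
for every $T\subseteq[1:K]$.
\end{theorem}

\begin{proof}
Let $J=(J_1,\ldots,J_K)$, $s_h(J)\equiv\sum_jh_jx_j(J_j)$ and $Y^h\equiv s_h(J)+Z$. Let $P_h(\cdot|J)$ and $Q_h$ be the conditional and unconditional densities of $Y^h$. Define the random function
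\[
F_n(h)\equiv\tfrac1nD\bigl(P_h(\cdot|J)\,\big\|\,Q_h\bigr).
\]
It is the information density averaged over the noise but not over the messages. Write $p(\cdot|\cdot)$ for posterior probabilities. The density of $Y^h$ given $J_k$ is a translate of $Q_{h^{-k}}$. Bayes' rule therefore gives
\begin{align}
\tfrac1n\E[-\log p(J|Y^h)\mid J]&=\tfrac1n\textstyle\sum_k\log M_k-F_n(h),\label{eq:post1}\\
\tfrac1n\E[-\log p(J_k|Y^h)\mid J]&=\tfrac1n\log M_k+F_n(h^{-k})-F_n(h)\equiv\Delta_{k,n}(h)\ge0.\label{eq:post2}
\end{align}

\emph{Step 1: Compactness.} Let $J'$ be an independent copy of $J$, and let $u_h\equiv s_h(J)-s_h(J')$. Then
\[
nF_n(h)=-\E_Z\log\E_{J'}\exp\bigl(-\|u_h\|^2-2\,\mathrm{Re}\langle u_h,Z\rangle\bigr).
\]
The vector $u_h$ is linear in $h$, with $\|u_h\|\le2\sqrt n\|h\|_1$, and $\E\|Z\|\le\sqrt n$. Hence $F_n(0)=0$ and
\[
|F_n(h)-F_n(h')|\le4\|h-h'\|_1(1+\|h\|_1+\|h'\|_1).
\]
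By the Arzel\`a--Ascoli theorem, all $F_n$ lie in one compact set for the topology of locally uniform convergence. So $F_n$ converges in law, along a subsequence, to a random continuous function $F\ge0$. By continuity, it suffices to verify each of (P1)--(P3) almost surely for fixed $h$ and $t$.

\emph{Step 2: Monotonicity.} We use the following consequence of the inequalities of Jensen and Markov:
\begin{equation}\label{eq:com}
\E e^{U}\le1\quad\Longrightarrow\quad\Pr\{\E[U\mid J]>n\eta\}\le e^{-n\eta}\qquad(\eta>0).
\end{equation}
If $V$ is a function of $J$ and $J-Y'-Y$ is a Markov chain, then $\E[p(V|Y)/p(V|Y')]\le1$. By \eqref{eq:com}, with probability tending to one,
\[
\tfrac1n\E[-\log p(V|Y')\mid J]\le\tfrac1n\E[-\log p(V|Y)\mid J]+\eta.
\]
Take $Y'=Y^{\sqrt th}$, and let $Y$ be its degraded version distributed as $Y^h$. By \eqref{eq:post1} and \eqref{eq:post2}, the choices $V=J$ and $V=J_k$ give $F(h)\le F(\sqrt th)$ and $\Delta_k(\sqrt th)\le\Delta_k(h)$. Next take $V=J_k$, $Y=Y^h$ and $Y'=(Y^h,J_j)$. Then $p(J_k|Y')=p(J_k|Y^{h^{-j}})$, and we get $\Delta_k(h^{-j})\le\Delta_k(h)$. This proves (P2) and the first half of (P3).

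\emph{Step 3: The bound} (P1). Since all $\Delta_k$ are nonnegative, $F(h)\le R_{B^c}+F(h_B)$ for every $B$. It thus suffices to prove $F(h)\le\sfC(g)$ for all $h$, where $g\equiv g_{[1:K]}$. We adapt the auxiliary output of \cite{HY-III}. Let $X_j\equiv x_j(J_j)$ and $\Gamma\equiv\sum_j\E X_jX_j^\dagger$. Let $\Pi$ project onto the eigenspaces of $\Gamma$ with eigenvalues at most $\sqrt n$. Then $I-\Pi$ has rank at most $K\sqrt n$. For $i\ne j$, independence gives $\E|\langle\Pi X_i,X_j\rangle|^2\le n^{3/2}$. Hence $\|\Pi s_h(J)\|^2\le ng+o(n)$ in probability. For $Q=\mathcal{CN}(0,(1+g)\Pi+n(I-\Pi))$, it follows that
\[
D(P_h(\cdot|J)\|Q)\le n\Bigl(\sfC(g)-\frac g{1+g}\Bigr)+K\sqrt n\log n+\frac{\|\Pi s_h(J)\|^2}{1+g}+\|h\|_1^2\le n\sfC(g)+o(n)
\]
in probability. Now apply \eqref{eq:com} with $U=\log(Q(Y^h)/Q_h(Y^h))$.

\emph{Step 4: The second half of} (P3). Let $(a,b)$ be in the support of $(F(h),F(\sqrt th))$. Let $\cE_n$ be the set of message tuples for which $|F_n(h)-a|<\eta$ and $|F_n(\sqrt th)-b|<\eta$. Its probability is bounded away from zero for large $n$. Let $I_h$ be the mutual information between $J$ and $Y^h$ when $J$ is conditioned on $\cE_n$, and let $\tilde Q_h$ be the corresponding output density. Then
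\[
I_h=n\,\E[F_n(h)\mid\cE_n]-D(\tilde Q_h\|Q_h),\qquad0\le D(\tilde Q_h\|Q_h)\le-\log\Pr\{\cE_n\}=O(1),
\]
and likewise at $\sqrt th$. The vector $Y^h$ has the law of $t^{-1/2}Y^{\sqrt th}+(1-1/t)^{1/2}Z'$, with $Z'$ an independent copy of $Z$. The entropy power inequality in $\C^n$, which does not require independent users, gives
\[
e^{I_h/n}\ge t^{-1}e^{I_{\sqrt th}/n}+1-t^{-1}.
\]
Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain $e^b-1\le t(e^a-1)$.

\emph{Step 5: Error probabilities.} Fix the gains, and let $h$ be row $k$. As in the Verd\'u--Han lemma \cite{VH94},
\[
\Pr\{\hat J_k=J_k,\ p(J_k|Y^h)<e^{-n\eta}\}\le e^{-n\eta}.
\]
Given $J$, the gradient of $\log p(J_k|Y^h)$ in $Z$ is twice the difference of two conditional means of $s_h$. Its norm is at most $4\sqrt n\|h\|_1$. By the Gaussian Poincar\'e inequality, the conditional variance of $\log p(J_k|Y^h)$ is $O(n)$. With \eqref{eq:post2} and Chebyshev's inequality, this gives
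\[
\Pr\{\hat J_k=J_k,\ \Delta_{k,n}(h)>2\eta\}\to0.
\]
So, up to a vanishing probability, success of all users in $T$ implies $\Delta_{k,n}(H_k)\le2\eta$ for all $k\in T$. This condition is closed. The portmanteau theorem and $\eta\downarrow0$ give \eqref{eq:spec} for fixed gains. Integrating over the gains with the reverse Fatou lemma completes the proof.
\end{proof}

\section{$\varepsilon$-Capacity Region of the $K$-User Network}\label{sec:main}
\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Assume (A), and let $\bR\in\R^K_+$ satisfy
\begin{equation}\label{eq:cond}
e^{R_1+\cdots+R_K}-1\le\theta_0\equiv\frac{\gamma_{\min}}{12K\beta^2\kappa}.
\end{equation}
Then, for every $\varepsilon\in[0,1)$, we have $\bR\in\cC(\varepsilon)$ if and only if $\bR\in\cO(\varepsilon)$. For independent receivers, we also have $\bR\in\cC^{\rm all}(\varepsilon)$ if and only if $\bR\in\cO^{\rm all}(\varepsilon)$.
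\end{theorem}

\begin{corollary}\label{cor:main}
Assume (A), and let $0\le\varepsilon<\varepsilon_0\equiv\frac1{\beta K}\,\psi_\gamma\{g_{[1:K]}<\theta_0\}$. Then
\begin{equation}
\cC(\varepsilon)=\cO(\varepsilon).
\end{equation}
For independent receivers, $\cC^{\rm all}(\varepsilon)=\cO^{\rm all}(\varepsilon)$ as well.
\end{corollary}

\begin{remark}
The constant $\varepsilon_0$ does not change when all powers are multiplied by a common factor. As this factor grows, \eqref{eq:cond} covers all multiplexing gains whose sum is less than one. It thus covers heavily loaded networks, in which outage is mainly caused by the sum-rate constraint, as well as lightly loaded ones (cf.\ \cite{TVZ04}).
\end{remark}

Until the proof of the theorem, let all rates be positive and fix a deterministic profile $F$. Define the states in which user $k$ is \emph{won} and \emph{lost} relative to Gaussian codebooks:
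\[
\cW_k\equiv\cD_k^F\setminus\cD_k,\qquad\cL_k\equiv\cD_k\setminus\cD_k^F,\qquad\cL\equiv\bigcup_k\cL_k.
\]
We shall prove that, under \eqref{eq:cond},
\begin{equation}\label{eq:key}
\sum_k\mu_k(\cW_k)\le\frac13\sum_k\mu_k(\cL_k).
\end{equation}
The two sides are linked by the \emph{deficiency} $\xi$, defined by
\begin{equation}
e^{F(h)-G(h)}=1-\vartheta\,\xi(h),\qquad\vartheta\equiv\frac\theta{1+\theta}.
\end{equation}
Since $0\le F\le G\le\sfC(\theta)$, we have $0\le\xi\le1$. Also $\xi(0)=0$.

Two facts follow from Lemma~\ref{lem:G} and (P2). First, a user that both codes decode can be removed:
\begin{equation}\label{eq:remove}
h\in\cD_j\cap\cD_j^F\quad\Longrightarrow\quad\xi(h)=\xi(h^{-j}).
\end{equation}
Such a removal keeps the other users decodable, so it can be repeated. Second, a loss persists when strong users are added:
\begin{equation}\label{eq:persist}
h_S\in\cL\ \text{ and }\ g_i\ge\theta\text{ for all }i\notin S\quad\Longrightarrow\quad h\in\cL.
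\end{equation}

\subsection{Three Lemmas}

\begin{lemma}[A win requires a deficiency]\label{lem:win}
For fixed $h^{-k}$, the values of $g_k$ with $h\in\cW_k$ lie in an interval of length at most $\theta\,\xi(h^{-k})$.
\end{lemma}

\begin{proof}
Put $N(x)\equiv\min_{B\ni k}e^{R_{B^c}}(1+x+g_{B\setminus\{k\}})$ and $N_0\equiv e^{R_k+G(h^{-k})}\le1+\theta$. Let $h\in\cW_k$. By Lemma~\ref{lem:G}(i), $e^{G(h)}=N(g_k)<N_0$. By (P1), $G(h)\ge F(h)=R_k+F(h^{-k})$. Hence
\[
N_0\bigl(1-\vartheta\,\xi(h^{-k})\bigr)\le N(g_k)<N_0.
\]
The function $N$ increases with slope at least one, and $N_0\vartheta\le\theta$.
\end{proof}

By Lemma~\ref{lem:G}(i), the states in $\C^S$ at which Gaussian codebooks decode nobody form the set
\[
\cU_S\equiv\bigl\{h\in\C^S\bigm|g_A<\theta_A(1+g_{S\setminus A})\text{ for all nonempty }A\subseteq S\bigr\}.
\]
Every nonzero $h\in\cU_S$ is uniquely of the form $\sqrt s\,h^*$, with $0<s<1$ and $h^*$ on the boundary of $\cU_S$. At $h^*$ we have $g_S^*\le\theta$, and at least one of the defining inequalities is an equality. Let $A$ be the first such set in a fixed order, and let $j\equiv j(h^*)\equiv\min A$. Both $[1:K]$ and $A^c$ minimize $f_{h^*}$. Therefore $G(h^*)=\sfC(g_S^*)$ and $h^*\in\cD_j$.

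\begin{lemma}[A deficiency forces a loss]\label{lem:ray}
With this notation,
\begin{equation}\label{eq:ray}
\xi(h)\le\xi\bigl((h^*)^{-j}\bigr)+\int_1^2\mathbf 1\{\sqrt t\,h^*\in\cL\}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Put $p\equiv e^{F(h^*)}-1$, so that $p\le g_S^*$ by (P1). By (P3),
\[
e^{F(h)-G(h)}\ge\frac{1+sp}{1+sg_S^*}\ge\frac{1+p}{1+g_S^*}.
\]
Thus $\xi(h)\le\xi(h^*)$.

Let $b\equiv\inf\{t\ge1\mid\sqrt t\,h^*\in\cD_j^F\}$, possibly infinite. For $1\le t<b$ we have $\sqrt t\,h^*\in\cL_j$. So the integral in \eqref{eq:ray} is at least $\min\{b,2\}-1\ge1-1/b$. If $b=\infty$, we are done because $\xi\le1$. Otherwise let $F_b\equiv F(\sqrt b\,h^*)$. The set $\cD_j^F$ is closed, so (P3) gives
\[
F_b=R_j+F\bigl(\sqrt b\,(h^*)^{-j}\bigr)\ge R_j+F\bigl((h^*)^{-j}\bigr).
\]
By (P3) again, and since $1-e^{-F_b}\le\vartheta$,
\[
e^{F(h^*)}\ge1+\frac{e^{F_b}-1}b\ge e^{F_b}\bigl(1-\vartheta(1-1/b)\bigr).
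\]
Divide by $e^{G(h^*)}=e^{R_j+G((h^*)^{-j})}$. This gives
\[
1-\vartheta\,\xi(h^*)\ge\bigl(1-\vartheta\,\xi((h^*)^{-j})\bigr)\bigl(1-\vartheta(1-1/b)\bigr),
\]
whence $\xi(h^*)\le\xi((h^*)^{-j})+1-1/b$.
\end{proof}

\begin{lemma}[Average deficiency]\label{lem:int}
Suppose that $\alpha\equiv\kappa\theta/\gamma_{\min}\le1/(12K)$. Then, for every $k$ and $T=[1:K]\setminus\{k\}$,
\[
\int\xi\,d\psi^T_{\kappa\gamma}\le4\,\psi_\gamma(\cL).
\]
\end{lemma}

\begin{proof}
Let $\lambda_S$ be the measure $\prod_{i\in S}(dg_i/\gamma_i)(d\phi_i/2\pi)$ on $\C^S$, where $\phi_i$ is the phase of $h_i$. It dominates $\psi^S_{\kappa\gamma}$. For nonempty $S\subseteq[1:K]$ put
\[
u_S\equiv\int_{\{g_S\le\kappa\theta\}}\xi\,d\lambda_S,\qquad v_S\equiv\lambda_S\{h\in\cL\cap\C^S\mid g_S\le2\kappa\theta\},
\]
and put $u_\emptyset=v_\emptyset=0$. All these numbers are finite.

\emph{Step 1: Reduction to small gains.} Let $h\in\C^T\setminus\cL$. Every user outside $B(h)$ is decoded by both codes at $h$, and hence also at $\sqrt\kappa\,h$. By \eqref{eq:remove}, $\xi(\sqrt\kappa\,h)=\xi(\sqrt\kappa\,h_S)$ with $S=B(h)\cap T$. Moreover $\kappa g_S<\kappa\theta$ by Lemma~\ref{lem:G}(iii). If $h$ has law $\psi^T_\gamma$, then $\sqrt\kappa\,h$ has law $\psi^T_{\kappa\gamma}$. Summing over the possible sets $S$, we obtain
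\begin{equation}\label{eq:step1}
\int\xi\,d\psi^T_{\kappa\gamma}\le\psi^T_\gamma(\cL\cap\C^T)+\sum_Su_S\le e^{\alpha}\psi_\gamma(\cL)+\sum_Su_S.
\end{equation}
The second inequality uses \eqref{eq:persist} and $\psi_\gamma\{g_k\ge\theta\}\ge e^{-\alpha}$.

\emph{Step 2: A recursion over subsets.} We claim that
\begin{equation}\label{eq:rec}
u_S\le2v_S+2\alpha\sum_{j\in S}u_{S\setminus\{j\}}.
\end{equation}
Split the domain of $u_S$ into three parts. The part in $\cL$ contributes at most $v_S$. At a point outside $\cL\cup\cU_S$, \eqref{eq:remove} applies to some $j\in S$. Integrating over $g_j\le\kappa\theta$ shows that these points contribute at most $\alpha\sum_ju_{S\setminus\{j\}}$.

On $\cU_S$ we integrate \eqref{eq:ray}. Fix the phases and write $g=tg^*$. The boundary piece belonging to a set $A$, with $j=\min A$, lies in the hyperplane
\begin{equation}\label{eq:facet}
g_j^*=\theta_A+\theta_Ag^*_{S\setminus A}-g^*_{A\setminus\{j\}}.
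\end{equation}
On the cone over this piece, Lebesgue measure is
\[
dg=\theta_A\,t^{|S|-1}\,dt\prod_{i\in S\setminus\{j\}}dg_i^*.
\]
The right-hand side of \eqref{eq:ray} depends on $h$ only through $h^*$. We have $\int_0^1t^{|S|-1}dt\le1$, while $t^{|S|-1}\ge1$ on $[1,2]$. Hence its second term contributes at most $v_S$.

For the first term, fix $j$. On each piece with $\min A=j$, the value $g_j^*$ is the minimum of the right-hand sides of \eqref{eq:facet} over all $A\ni j$. These affine functions are distinct. So the projections of the pieces along coordinate $j$ overlap only in null sets. The projections lie in $\{g_{S\setminus\{j\}}\le\theta\}$, and $\theta_A/\gamma_j\le\alpha$. The first term therefore contributes at most $\alpha\sum_ju_{S\setminus\{j\}}$. This proves \eqref{eq:rec}.

Now sum \eqref{eq:rec} over $S$. Each $u_{S'}$ occurs at most $K$ times on the right, and $2\alpha K\le1/6$. Thus
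\begin{equation}\label{eq:step2}
\sum_Su_S\le\frac{12}5\sum_Sv_S.
\end{equation}

\emph{Step 3: Return to the full network.} For nonempty $S$ let
\[
\cE_S\equiv\{h\in\C^K\mid h_S\in\cL,\ g_S\le2\kappa\theta,\ g_i>2\kappa\theta\text{ for all }i\notin S\}.
\]
These sets are disjoint, and they lie in $\cL$ by \eqref{eq:persist}. Moreover,
\[
\psi_\gamma(\cE_S)\ge e^{-2\alpha}v_S\,e^{-2\alpha(K-|S|)}\ge e^{-1/6}v_S.
\]
Hence $\sum_Sv_S\le e^{1/6}\psi_\gamma(\cL)$. Combine this with \eqref{eq:step1} and \eqref{eq:step2}, and note that $e^{1/12}+\frac{12}5e^{1/6}<4$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Direct part.} This part holds for all $\bR$ and all fading laws. Fix $0<\delta<1/2$. Users of rate zero remain silent. The others use codebooks of rate $(1-2\delta)R_k$ with i.i.d.\ $\mathcal{CN}(0,1-\delta)$ entries. If $H_k\in\cD_k$, the receiver of user $k$ jointly decodes a set $A\ni k$ satisfying \eqref{eq:dec}. Averaged over the codebooks, the users in $A^c$ are i.i.d.\ Gaussian noise. By concavity,
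\[
\sfC\Bigl(\frac{(1-\delta)g_S}{1+(1-\delta)g_{A^c}}\Bigr)\ge(1-\delta)R_S\qquad(S\subseteq A).
\]
So the random-coding error probability for the Gaussian MAC \cite{EK11} tends to zero in this state. Replacing the codewords that violate the power constraint by zero has a vanishing effect. By dominated convergence, the limit superior of either error criterion, averaged over the codebooks, is at most the corresponding outage probability. Choose deterministic codes and let $\delta\downarrow0$.

\emph{Converse part.} Achievability is preserved when rates are decreased, and the outage regions are closed. It therefore suffices to treat an $\varepsilon$-achievable $\bR$ satisfying \eqref{eq:cond}. Reveal the messages of the users of rate zero to all receivers, and delete these users. This preserves (A) and \eqref{eq:cond}, and we keep the factor $1/K$ in \eqref{eq:pupe}. By passing to random subcodes, which leaves the mean error probability unchanged, we may assume that $\frac1n\log M_k\to R_k>0$.

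For every profile, Lemmas~\ref{lem:win} and~\ref{lem:int} and assumption (A) give
\[
\mu_k(\cW_k)\le\beta\,\psi_{\kappa\gamma}(\cW_k)\le\frac{4\beta\theta}{\gamma_{\min}}\psi_\gamma(\cL)\le\frac{4\beta^2\theta}{\gamma_{\min}}\sum_j\mu_j(\cL_j).
\]
Summing over $k$ and using \eqref{eq:cond} proves \eqref{eq:key}.

Put $e_k(F)\equiv1-\mu_k(\cD_k^F)$. Then $e_k(F)-\pi_k=\mu_k(\cL_k)-\mu_k(\cW_k)$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:weights}
\sum_kw_k\bigl(e_k(F)-\pi_k\bigr)\ge0\qquad\text{whenever }1\le w_k\le3\text{ for all }k.
\end{equation}
Theorem~\ref{thm:spec} with singletons $T$, together with \eqref{eq:weights} for $w_k=1$, now yields
\[
K\varepsilon\ge\E\sum_ke_k(F)\ge\sum_k\pi_k.
\]

For independent receivers and the criterion defining $\cC^{\rm all}$, Theorem~\ref{thm:spec} gives $1-\varepsilon\le\E\prod_k(1-e_k(F))$. By Lemma~\ref{lem:G}(iii), $\pi_k\le\mu_k\{g_k<\theta\}\le1/12$. So the weights $w_k=1/(1-\pi_k)$ are allowed in \eqref{eq:weights}. Using $1-x\le e^{-x}$, we get
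\[
\prod_k\frac{1-e_k(F)}{1-\pi_k}\le\exp\Bigl(-\sum_kw_k(e_k(F)-\pi_k)\Bigr)\le1.
\]
Hence $\varepsilon\ge1-\prod_k(1-\pi_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The direct part holds for all rates. It remains to show that every $\bR\in\cC(\varepsilon)$ satisfies \eqref{eq:cond}. If not, a smaller multiple $\bR'$ of $\bR$ lies in $\cC(\varepsilon)$ and satisfies \eqref{eq:cond} with equality. Theorem~\ref{thm:main} gives $\sum_k\pi_k(\bR')\le K\varepsilon$. But at the rates $\bR'$, every state with $g_{[1:K]}<\theta_0$ has $B(h)\ne\emptyset$, and so lies outside some $\cD_k$. By (A), $\sum_k\pi_k(\bR')\ge K\varepsilon_0$, a contradiction. Since $\cC^{\rm all}(\varepsilon)\subseteq\cC(\varepsilon)$, the second assertion follows too.
\end{proof}

\section{Two-User Networks}\label{sec:two}

The constants of Sec.~\ref{sec:main} are conservative. For two users, the won and lost states can be compared directly.

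\begin{theorem}\label{thm:two}
Let $K=2$. Let each $H_k$ have independent Rayleigh entries, with $\E|H_{kk}|^2=\snr$ and $\E|H_{kj}|^2=\inr\le\snr$ for $j\ne k$.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item If $R_1+R_2\le\sfC(0.85\,\inr)$, then $\bR\in\cC(\varepsilon)$ if and only if $\bR\in\cO(\varepsilon)$.
\item Let $\inr=\snr$, as for the MAC with equal average gains. Then the same holds whenever $R_1+R_2\le\sfC(1.25\,\snr)$. Consequently, $\cC(\varepsilon)=\cO(\varepsilon)$ for every $\snr$ and every $\varepsilon\le1/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
If only one rate is positive, (P1) shows that no state is won. Otherwise, by the proof of Theorem~\ref{thm:main}, it suffices to show that $\mu_k(\cW_k)\le\mu_j(\cL_j)$ for every profile and $j\ne k$. Write $\theta_k$ for $\theta_{\{k\}}$, and put $\tau\equiv\theta_j(1+\theta_k)=\theta-\theta_k$. The phases are uniform and independent of the magnitudes under both laws, so we may fix them.

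Let $b\in[\theta_j,\infty]$ be the infimum of the gains $g_j$ for which $h^{-k}\in\cD_j^F$. By (P3),
\begin{equation}\label{eq:single}
e^{F(h^{-k})}\ge1+\theta_j\min\{g_j/b,1\}.
\end{equation}
Let $h\in\cW_k$ and $s\equiv g_k+g_j-\theta_k$. By (P2), $h^{-j}\in\cD_k^F$, so (P1) gives $g_k\ge\theta_k$, that is, $s\ge g_j$. Since $h\notin\cD_k$, condition \eqref{eq:dec} fails both for $A=\{k\}$ and for $A=\{1,2\}$. This gives $s<\tau\min\{g_j/\theta_j,1\}$. On the other hand, $R_k+F(h^{-k})=F(h)\le\sfC(g_k+g_j)$, and \eqref{eq:single} gives $s\ge\tau\min\{g_j/b,1\}$. Thus, with $x\equiv s/\tau$,
\[
g_j=x\rho,\qquad g_k=\theta_k+x(\tau-\rho),\qquad\text{where }0<x<1\text{ and }\theta_j<\rho\le\min\{b,\tau\}.
\]
The Jacobian of this parametrization is $x\tau$.

By (P2) and \eqref{eq:dec}, the set $\cL_j$ contains all states with $g_j=\rho\in(\theta_j,\min\{b,\tau\})$ and $g_k\ge\theta-\rho$. It is therefore enough to verify, for $\theta_j<\rho<\tau$, that
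\begin{equation}\label{eq:two}
\frac{\tau\,e^{-\theta_k/\snr}}{\snr\cdot\inr}\int_0^1x\exp\Bigl(-\frac{x(\tau-\rho)}\snr-\frac{x\rho}\inr\Bigr)dx\le\frac1\snr\exp\Bigl(-\frac\rho\snr-\frac{\theta-\rho}\inr\Bigr).
\end{equation}
The left-hand side is at most $\theta/(2\,\snr\cdot\inr)$, and the right-hand side is at least $e^{-\theta/\inr}/\snr$. Since $0.85\,e^{0.85}<2$, part (a) follows.

If $\inr=\snr$, then \eqref{eq:two} is equivalent to $e^z\le1+2z$, where $z\equiv\tau/\snr$. This holds for $0\le z\le1.25$. Finally, when $\theta=1.25\,\snr$,
\[
\tfrac12(\pi_1+\pi_2)\ge\tfrac12\Pr\{g_1+g_2<\theta\}=\tfrac12(1-2.25\,e^{-1.25})>\tfrac16.
\]
The last assertion of (b) now follows as in the proof of Corollary~\ref{cor:main}.
\end{proof}

\begin{example}[The rate condition is nearly sharp]\label{ex:tdma}
Let $R_1=R_2$, $\theta=2\,\inr$ and $\snr=\inr^2$, and let $\inr\to\infty$. Under time division with doubled power, user $k$ is in outage only if $g_k<\theta/2$. Hence $\bR\in\cC(\varepsilon)$ for $\varepsilon=1/\inr$. On the other hand, $h\notin\cD_k$ whenever $g_k+g_j<\theta$ and $g_j\ge\theta/\theta_k$. Since $\theta/\theta_k=o(\inr)$,
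\[
\pi_k\ge(1-o(1))\frac{\E(\theta-g_j)^+}{\snr}=\frac{1+e^{-2}-o(1)}{\inr}.
\]
So $\bR\notin\cO(\varepsilon)$ for large $\inr$. The constant $0.85$ therefore cannot be replaced by $2$, and the bound on the sum rate is sharp to within $\log_2(2/0.85)<1.3$ bits. The example also shows that $\varepsilon_0$ must depend on the ratios of the average gains.
\end{example}

\begin{example}[Discrete fading]\label{ex:atoms}
Consider a MAC in which $(g_1,g_2)$ equals $(10,3)$ and $(3,10)$ with probability $\varepsilon$ each, and $(100,100)$ otherwise. Let $R_1=R_2=1.5$. In the first two states neither user satisfies \eqref{eq:dec}, because $\sfC(10/4)<1.5$ and $\sfC(13)<3$. So $\pi_1=\pi_2=2\varepsilon$. Time division saves the stronger user in these states, because $\frac12\sfC(20)>1.5$. Thus $\bR\in\cC(\varepsilon)\setminus\cO(\varepsilon)$ for arbitrarily small $\varepsilon>0$. Unlike the common-error theorem of \cite{HY-I}, Corollary~\ref{cor:main} needs an assumption on the fading law.
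\end{example}

\section{Networks without CSI}\label{sec:csi}

\begin{proposition}\label{prop:csi}
Theorems~\ref{thm:main} and~\ref{thm:two} and Corollary~\ref{cor:main} remain true if the receivers do not know the gains.
\end{proposition}

\begin{proof}
Only the direct part needs proof. Take codes designed for receivers with CSI. The receiver of user $k$ shifts the grid $n^{-1}\mathbb Z[i]^K$ by a uniform random vector. It runs its decoder at every grid point of norm at most $n$, which produces a list of polynomial size.

The grid point nearest to $H_k$ is $\hat H=H_k+V$, where $V$ is independent of $H_k$ and $\|V\|_1\le K/n$. Since $\mu_k$ has a density, the law of $\hat H$ converges to $\mu_k$ in total variation. Also $\|s_V(J)\|\le K/\sqrt n$. Hence, uniformly in $J$, the conditional laws of $(\hat H,Y_k)$ and $(H_k,Y_k)$ differ by $o(1)$ in total variation. Under either criterion, the probability of missing a message from its list is thus at most the original error probability plus $o(1)$.

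Now keep a uniformly random subset of $\lceil M_ke^{-\sqrt n}\rceil$ messages of each user. This does not change the rates. Given the transmitted messages and the list, each wrong list entry is kept with probability at most $2e^{-\sqrt n}$. So, with probability tending to one, no wrong entry is kept. The receiver outputs the kept entry. Finally, fix the shifts and the subsets.
\end{proof}

\begin{remark}
In contrast to \cite{HY-I}, CSI at the transmitters does lower the per-user error probability. In a two-user MAC, both users are in outage when $g_2<\theta_2$ and $\theta_1<g_1<\theta_1(1+g_2)$. If user 2 knows the state and stays silent, user 1 is decoded.
\end{remark}

\section{Concluding Remarks}\label{sec:conc}

Under (A) and at small error probabilities, the individual outage region of Gaussian codebooks is the exact $\varepsilon$-capacity region of a fading interference network. The proof never needs the capacity region of the interference channel in any single state.

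Three cases remain open. The first is that of rates beyond \eqref{eq:cond}, where Example~\ref{ex:tdma} shows that other schemes can take over. The second is the many-user limit of \cite{BS00} and \cite{KP21}, which we do not reach because $\varepsilon_0$ decreases rapidly with $K$. The third is that of networks with missing links. There, a deficiency that helps one receiver need not cause a loss in any state that the other receivers encounter.

\end{document}
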